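# Toroidal snarks: a computer-free reduction to the theta-connected case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inoue, Kawarabayashi, Miyashita, Mohar and Sonobe classified the toroidal snarks by a computer-assisted proof. We give short, complete hand proofs of the structural part of their argument. We determine the exceptional graphs, and we show that a smallest counterexample is cyclically 5-edge-connected and either near-planar or theta-connected. This is a partial simplification: it does not replace the discharging and reducibility computations.

## 1. Introduction

A *colouring* is a proper 3-edge-colouring. A *snark* is an uncolourable, cyclically 4-edge-connected cubic graph; we need no girth condition. Section 3 defines an explicit list

$$\mathcal L=\{H_k,\ V_k : k\ge 1\}.$$

Here $H_1=P$ is the Petersen graph and $H_2$ is a Blanuša snark. The remaining members are the Blanuša-H and Blanuša-V graphs of [1].

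**Theorem T** ([1]). *Every toroidal snark belongs to $\mathcal L$.*

**Previous work.** Infinite families of toroidal snarks were found in [5, 6]. Albertson, Alpert, belcastro and Haas [4] proved Grünbaum's conjecture for toroidal triangulations whose chromatic number is not 5. Theorem T implies the whole toroidal case of that conjecture, and also the Four Colour Theorem. The only proof I know is that of [1], which uses 201 discharging rules and more than 14,000 configurations.

**Results.** A graph is *near-planar* if deleting at most one edge makes it planar. Such graphs are toroidal. Following [9], a cubic graph is *theta-connected* if it has girth at least 5 and every cut with at least six vertices on each side has at least six edges. "Inserting a block" is the dot product with $P$ defined in Section 3.

**Theorem 1.** *The toroidal graphs obtained from $P$ by repeatedly inserting blocks are exactly the members of $\mathcal L$.*

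**Theorem 2.** *A smallest counterexample to Theorem T is cyclically 5-edge-connected, and is near-planar or theta-connected.*

No member of $\mathcal L$ is near-planar, and only $P$ is theta-connected. So Theorem T is equivalent to the following two statements together.

- **(N)** No cyclically 5-edge-connected snark is near-planar.
- **(Θ)** The only theta-connected toroidal snark is $P$.

**What is not achieved.** I have not found a simpler proof of all of Theorem T. Statement (N) follows from the computer-assisted theorem of [2]: every 2-connected cubic graph that becomes planar on deleting one vertex is colourable. Statement (Θ), which contains the main difficulty, is not proved here.

**What is new.** The statements of Theorems 1 and 2 are essentially those of Section 2 and Appendix D of the arXiv version of [1]. The contribution is their proofs. In that version:

- the embeddings of the exceptional graphs come from figures, an omitted induction and a computer enumeration;
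- cuts bounding a disk are handled by reference to [3];
- annular cuts are treated in outline.

The proofs below use no enumeration of embeddings, no lemma of [1] or [3], and no computer-assisted result, not even the Four Colour Theorem. The main simplification is to classify only the noncontractible curves that cross two edges (Lemma 6), and to show that these curves survive reduction to a smaller snark (Lemma 7). The colouring analysis of small cuts is classical [7, 8, 9].

## 2. Small cuts

Graphs may have loops and parallel edges. The colours $1,2,3$ are the nonzero elements of $\mathbb Z_2^2$.

We identify a vertex set $X$ with its induced subgraph. Its *legs* are the edges leaving it, and $d(X)$ is their number. In a cubic graph $|X|\equiv d(X)\pmod 2$, and $|X|\le d(X)-2$ if $X$ is a nonempty forest. Hence:

> **(C)** In a cyclically $k$-edge-connected cubic graph, every cut of size $j<k$ has a side with at most $j-2$ vertices.

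Let $\operatorname{Col}(X)$ be the set of colourings of the legs that extend to $X$, up to permuting colours. The colours on the legs always sum to zero. A graph with sides $M,N$ is colourable exactly when $\operatorname{Col}(M)\cap\operatorname{Col}(N)\ne\emptyset$. We write $X+Q$ for the cubic graph obtained by attaching a gadget $Q$ to the legs of $X$.

**Four legs.** There are four colouring types: the constant type $0$, and one type for each pairing $\pi$ of the legs. Choose two colours that cover all four legs, and switch an alternating path between two legs. This changes the type, so $|\operatorname{Col}(X)|\ne1$.

Every two-element set of types belongs to a gadget:

- two edges pairing the legs according to $\pi$ give $\{0,\pi\}$;
- the *rung* for $\pi$, consisting of two adjacent vertices that each receive one pair, gives the other two types.

**Five legs.** One colour occurs three times and the others once each. Record the two legs whose colours occur once. Then $\operatorname{Col}(X)$ becomes a set of edges of $K_5$. It has no vertex of degree one: given $ij$, switching the path from leg $j$ in its own colour and the majority colour produces some $ik$ with $k\ne j$.

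Every cycle $C$ of $K_5$ is the colour set of a gadget $Q_C$:

| $C$ | $Q_C$ |
|---|---|
| triangle $abc$ | a vertex receiving $a,b,c$, and an edge joining the other two legs |
| 4-cycle $adbe$ | a three-vertex path whose vertices receive $\{a,b\}$, $\{c\}$, $\{d,e\}$ |
| 5-cycle | a pentagon receiving the legs in that cyclic order |

**Lemma 3.** *Let a cubic graph be embedded in the torus, and let a cut have two connected sides. One of the following holds.*

- *One side lies in a disk whose boundary crosses exactly the cut edges.*
- *The sides lie in complementary annuli, whose two boundary circles cross complementary subsets $L,R$ of the cut.*

*Proof.* Take a thin regular neighbourhood of one side. Add every component of its complement except the one containing the other side. This divides the torus into two connected surfaces, with genera $g_1,g_2$ and $c\ge1$ common boundary circles. Euler characteristic gives $g_1+g_2+c=2$. ∎

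We call these *disk cuts* and *annular cuts*, and take $|L|\le|R|$.

## 3. The exceptional graphs

The *block* $B$ is the cycle $v_0v_1\dots v_7$ with chords $v_1v_5$ and $v_3v_7$. It has one leg at each *terminal* $v_0,v_2,v_4,v_6$. Attaching the rung for the pairing $\{v_0,v_4\},\{v_2,v_6\}$ gives $P$.

To *insert a block* on distinct edges $e,f$ of $K$, delete both edges, join the ends of $e$ to $v_4,v_0$, and join the ends of $f$ to $v_2,v_6$. By the symmetry of $B$, the result $K(e,f)$ does not depend on the order of the ends. We use three facts.

**(B1)** *A colouring of the legs extends to $B$ exactly when opposite legs have equal colours.* Indeed, $B$ is colourable, $P$ is not, and $|\operatorname{Col}(B)|\neq1$. So $K(e,f)$ is colourable exactly when $K$ is.

**(B2)** $B$ is a subdivision of $K_4$. The faces of its unique spherical embedding are the pentagons $v_i\dots v_{i+4}$ with $i$ odd. Each contains exactly two terminals, and these are not opposite. Every two-edge path lies on one of these pentagons. In particular, a graph is nonplanar if three terminals of a block are joined to one connected subgraph outside that block.

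**(B3)** The paths $v_4v_5v_1v_0$ and $v_2v_3v_7v_6$ are disjoint, so $K(e,f)$ contains a subdivision of $K$.

A *chain* consists of blocks $B_1,\dots,B_k$, with vertices $v_j^i$, and the edges $v_0^iv_4^{i+1}$ and $v_6^iv_2^{i+1}$ for $i<k$. The graph $H_k$ is the chain together with a rung $xy$ and the edges

$$xv_4^1,\quad yv_2^1,\quad xv_0^k,\quad yv_6^k.$$

Write $a_j$ and $b_j$ for the vertices of the first and second blocks of $H_2$, and put $W=H_2-a_1a_5-b_1b_5$. The graph $V_k$ consists of $W$, a new chain of $k$ blocks, and the edges

$$a_1v_4^1,\quad b_5v_2^1,\quad a_5v_0^k,\quad b_1v_6^k.$$

Thus $H_k$ and $V_k$ are rings of $k+1$ *beads*: the $k$ blocks, and either the rung or $W$. The $k+1$ pairs of edges joining consecutive beads are the *gaps*. Inserting a block on a gap increases $k$ by one, and $V_1=H_2(a_1a_5,b_1b_5)$.

These graphs are snarks, being dot products of snarks [10, 11]. They have girth 5, since insertion on disjoint edges creates no shorter cycle. By (B3) each contains a subdivision of $P$, so **each remains nonplanar after deleting any vertex**.

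They are also toroidal. Each bead can be drawn in an annulus with one gap at each boundary. This is clear for the rung, and follows from (B2) for a block. For $W$, draw the cycles

$$Z_1=y\,a_2a_1a_0\,b_4b_5b_6,\qquad Z_2=x\,a_4a_5a_6\,b_2b_1b_0$$

concentrically. Add the radial paths $yx$, $a_2a_3a_4$, $a_0a_7a_6$, $b_4b_3b_2$, $b_6b_7b_0$, and then the edges $a_3a_7$ and $b_3b_7$. A circle with two marked points has a reflection fixing both, so the annuli can be glued orientably.

**Lemma 4.** *If $S\in\mathcal L$ and $uv\in E(S)$, then $S-u-v$, with its four legs, is colourable.*

*Proof.* Call an edge *good* if some $\mathbb Z_2^2$-flow vanishes on that edge and nowhere else. It suffices to show that every edge is good. By (B1), inserting a block on two edges with nonzero values extends a flow without creating zeros.

In $P$ the edge $xy$ is good by (B1), so all edges are good by symmetry. In particular, any assignment of $0,1,2,3$ to the four legs of $B$ extends with no zero inside $B$.

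In $H_2$, give the three gaps the values $(1,3)$, $(0,2)$, $(3,1)$, and give $xy$ the value $2$. With symmetry, this shows that both edges of the middle gap are good. Every edge of $H_k$ comes from one of these, or from an edge of $H_1$, by insertions on gaps not containing it. So all edges of $H_k$ are good.

In $V_k$, the edges of $W$ are good because they are good in $H_2$. For any other edge, take the corresponding flow on $H_k$ and replace the rung by $W$. We check that this is possible.

Assign the following values, starting at $a_0a_1$ and $b_0b_1$:

- on the $a$-cycle, either $(1,1,2,1,2,3,1,2)$ or $(1,2,1,2,1,3,1,2)$;
- on the $b$-cycle, $(2,1,3,2,1,3,2,3)$.

Conservation determines nonzero values on the rest of $W$. The legs at $(a_1,a_5,b_5,b_1)$ receive $(0,1,2,3)$ or $(3,2,2,3)$, respectively.

The graph $W$ has the automorphisms

$$(a_i,b_i,x,y)\mapsto(a_{6-i},b_{6-i},y,x)\qquad\text{and}\qquad a_i\leftrightarrow b_{i+4}.$$

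Together they act transitively on its legs. So the first assignment handles all leg values with exactly one zero. The second shows that $\operatorname{Col}(W)\ne\emptyset$. Since $H_2$ is uncolourable and $|\operatorname{Col}(W)|\ne1$, the colour set of $W$ equals that of the rung. ∎

## 4. Curves crossing two edges

A pair $\{e,f\}$ of distinct edges in a torus embedding is a *noose* if some noncontractible simple closed curve crosses each of them once and otherwise avoids the graph. Deleting a noose leaves a planar graph.

**Lemma 5.** *Suppose $K$ is not near-planar and $K-e-f$ is connected. In every torus embedding of $K(e,f)$, up to a symmetry of the inserted block:*

1. *the legs at $v_2,v_4$ form a noose, as do those at $v_6,v_0$;*
2. *the pentagon $v_1\dots v_5$ is noncontractible;*
3. *no edge of the block other than $v_1v_5$ belongs to a noose.*

*In particular, $\{e,f\}$ is a noose in an embedding of $K$.*

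*Proof.* Apply Lemma 3 to the block. The block cannot be a disk side, by (B2). Neither can its complement, since then $K-f$ would be planar. So the cut is annular.

Cap the annulus containing the block. By (B2), the legs leave through two pentagonal faces with complementary pairs of terminals. This gives (1) and (2). The last assertion follows from (1) and (B3).

The legs divide the two boundary circles into four arcs. We claim that no region of either annulus touches two of these arcs. Two arcs of the same circle are separated by its two legs and a path between them. A region touching both circles would let us cut that annulus open and draw its side in a disk, which we have excluded. So the four arcs lie in four distinct faces.

The other two pentagons of $B$ are faces of the torus embedding. Each has five distinct neighbouring faces: the other pentagon and the four faces just found. Since the two edges of a noose border the same faces, no edge of these pentagons is in a noose. They cover every edge of $B$ except $v_1v_5$. ∎

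**Lemma 6.** *In any torus embedding of $S\in\mathcal L$, every noose is a gap or is the pair $\{a_1a_5,b_1b_5\}$ in $H_2$. For $S=P$, this holds up to an automorphism.*

*Proof.* Let $\{e,f\}$ be a noose.

*Case $S=P$.* The edges are disjoint, since deleting a vertex leaves a nonplanar graph. By symmetry let $e=xy$, so that $f$ lies in $B$. Deleting $xy$ and a chord leaves a subdivision of $K_{3,3}$. Hence $f$ lies on the 8-cycle, and $e,f$ are the end edges of a three-edge path. The automorphism group of $P$ is transitive on such paths, so the pair is equivalent to a gap.

*Case $S=H_k$, $k\ge2$.* Lemma 5 applies to every block. Suppose $\{e,f\}$ is not a gap, and delete it. Each block loses at most a chord, and each gap retains an edge. If $xy$ is deleted, regard the two paths through $x$ and $y$ as a single gap between $B_k$ and $B_1$; at least one path survives.

For each block, the other beads therefore remain connected to one another. By planarity and (B2), every block must lose a chord or two legs. If some block loses two legs, then another block must lose the same two, making them a gap. Hence $k=2$ and each block loses a chord.

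It follows that the two nooses in Lemma 5(1) are the gaps at that block. So the chord in Lemma 5(3) is $v_1v_5$ in the labelling of Section 3, as required.

*Case $S=V_k$.* By (B3), $S$ contains a subdivision of $H_2$ that includes $W$. By the previous case, each gap of this embedded $H_2$ is a noose. Each such gap contains exactly one edge of $Z_1$ and one of $Z_2$, so both cycles are noncontractible. Lemma 5 gives a third noncontractible cycle $Z_3$ inside the chain.

The curve $\gamma$ defining $\{e,f\}$ misses one of these three disjoint cycles, so it is homotopic to all three. Since $H_2$ is not near-planar, $\gamma$ also defines a noose of $H_2$. This noose is not a gap, because $\gamma$ crosses $Z_1$ an even number of times. It is therefore the pair of chords, and $\gamma$ avoids $W$.

The cycles $Z_1,Z_2$ divide the torus into two annuli. The chain lies in one of them, where $Z_3$ separates the boundaries. So $xy$ lies in the other.

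If $\{e,f\}$ is not a gap of $V_k$, some path from $Z_1$ to $Z_2$ through the chain avoids $e$ and $f$. Close it up using $Z_2$, $xy$ and $Z_1$. The resulting cycle traverses each annulus once, so it meets every curve homotopic to $Z_1$. But it avoids $\gamma$, a contradiction. ∎

**Proof of Theorem 1.** Section 3 shows that every member of $\mathcal L$ is toroidal and arises by insertions.

Conversely, if a sequence of insertions ends in a toroidal graph, then all intermediate graphs are toroidal by (B3). So consider a toroidal $S(e,f)$ with $S\in\mathcal L$. By Lemma 5, $\{e,f\}$ is a noose in an embedding of $S$. By Lemma 6, $S(e,f)\in\mathcal L$. ∎

## 5. Proof of Theorem 2

Let $G$ be a toroidal snark outside $\mathcal L$ with the least possible order $n$. Fix a torus embedding of $G$, chosen inside a disk if $G$ is planar. Then every annular cut has $L\neq\emptyset$.

Call a cubic graph *small* if it is connected, bridgeless, toroidal and has fewer than $n$ vertices.

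**Lemma 7.** *Let $K$ be small and uncolourable.*

1. *Its vertices can be partitioned into connected sets, called bags, whose contraction gives some $S\in\mathcal L$.*
2. *$K$ is not near-planar.*
3. *If $K-e-f$ is planar, the bags can be chosen so that $e,f$ are disjoint edges of $S$. If they form a noose of $K$, they then form a noose of $S$.*

*Proof.* (1) Let $S$ be a smallest uncolourable cubic contraction of $K$. It is bridgeless and toroidal.

If $S$ has a 2-cut, close each side with an edge. If it has no 2-cut but has a nontrivial 3-cut, close each side with a vertex. In either case we obtain two smaller cubic contractions. Colourings of both would combine, after permuting colours, into a colouring of $S$. This contradicts the choice of $S$. So $S$ is a snark, and it lies in $\mathcal L$ by the choice of $G$.

(2) For every bag $U$, the graph $K-U$ contracts to $S$ minus a vertex, and is therefore nonplanar.

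(3) By the same observation, no bag meets both $e$ and $f$. Suppose $e$ lies inside a bag $U$, and let $U'$ be a bag meeting $f$. Then $U-e$ is disconnected, since otherwise the planar graph $K-e-U'$ would contract to $S$ minus a vertex.

Its two components satisfy $d(U_1)+d(U_2)=5$. As $K$ is bridgeless, we may assume $d(U_1)=2$. Move $U_1$ into the bag at the far end of its leg other than $e$. The contraction is still $S$, and $e$ is now an edge of it.

Repeat for $f$ if necessary. This does not affect $e$, which does not meet the bag containing $f$. Finally, a curve crossing only $e$ and $f$ avoids all bags, so it survives their contraction. ∎

### 5.1 Cuts of size four

Each side $X$ of a cyclic 4-cut of $G$ is 2-edge-connected. Indeed, $|X|\ge4$. If $t$ edges join the two parts of a partition of $X$, then (C) gives

$$4+2t=d(X_1)+d(X_2)\ge 3+4,$$

so $t\geq 2$. Thus $X+Q$ is bridgeless and has fewer than $n$ vertices for every four-leg gadget $Q$.

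**Step 1: $G$ has no induced block.** Suppose it has one. If only two vertices lie outside the block, then (B1) gives $G=P$. Otherwise the cut is cyclic, and $G=K(e,f)$ with $K$ small and uncolourable.

By Lemmas 7(2) and 5, $\{e,f\}$ is a noose of $K$. Choose bags as in Lemma 7(3). Each bag has three legs in $G$, so it is a single vertex by (C). Hence $K\in\mathcal L$. Theorem 1 now gives $G\in\mathcal L$, a contradiction.

**Step 2: no cyclic 4-cut is annular.** Suppose first that $|L|=1$. For either side $X$ and any gadget $Q$, deleting the leg in $L$ makes $X+Q$ planar. By Lemma 7(2), $\operatorname{Col}(X)$ meets every two-element set of types. So both sides have at least three of the four types, and $G$ is colourable, a contradiction.

Now suppose $|L|=2$. Joining the two legs of $L$, and the two legs of $R$, turns either side into a planar graph. So both colour sets are nonempty. They are disjoint, so each has two elements, and one side $M$ has $\operatorname{Col}(M)=\{0,\pi\}$.

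Attach the rung $uv$ for $\pi$ to $M$, obtaining an uncolourable graph $K$. If $\pi=\{L,R\}$, then $K-uv$ is planar, contrary to Lemma 7(2). Otherwise the rung can be drawn in the other annulus. Then $K$ is small and has $L$ as a noose.

Apply Lemma 7(3) to $L$. The vertices $u,v$ lie in different bags, which we also call $u,v$. Every other bag has three legs in $G$ and is a single vertex. Thus $S-u-v$ is an induced subgraph of $G$.

The edge $uv$ joins the two edges of a noose of $S$. By Lemma 6, either $S=P$, or $S=H_k$ and $uv=xy$. In both cases $S-u-v$ contains an induced block, contrary to Step 1.

**Step 3: no cyclic 4-cut is a disk cut.** Let $N$ be the disk side and $M$ the other side. Every $N+Q$ becomes planar on deleting one leg. Hence $|\operatorname{Col}(N)|\ge3$, which forces $\operatorname{Col}(M)=\emptyset$.

Replace $N$ by a rung $uv$ drawn in the disk, and apply Lemma 7(1). The vertices $u,v$ lie in different bags, since otherwise the complement of their bag would give a nontrivial 3-cut of $G$. As before, $M'=S-u-v$ is an induced subgraph of $G$, contained in $M$.

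The cut around $M'$ is a cyclic 4-cut, so it is a disk cut by Step 2. Its disk side is not $M'$, because $S$ is not near-planar. The first paragraph therefore gives $\operatorname{Col}(M')=\emptyset$, contrary to Lemma 4.

So $G$ is cyclically 5-edge-connected. It has girth at least 5: a shorter cycle would force $n\le6$ by (C), and bridgeless cubic graphs of that order are colourable.

### 5.2 Cuts of size five

Assume now that $G$ is not near-planar. Call a 5-cut *wide* if both sides have at least seven vertices. Since the sides of a 5-cut have odd order, it remains to exclude wide cuts.

Let $X$ be a side of a wide cut. For any partition of $X$ as above, (C) gives $5+2t\ge3+5$. So $X$ is 2-edge-connected, and every $X+Q_C$ is bridgeless with fewer than $n$ vertices. Every annular wide cut has $|L|=2$, since $G$ is not near-planar.

**Step 4: if $X$ is a disk side or a side of an annular wide cut, then every $X+Q_C$ is toroidal.** A pentagon can be drawn as the core of an annulus, with any two chosen legs going to one boundary and the other three to the other. The same holds for the other gadgets, which arise from pentagons by deleting edges and suppressing vertices.

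The side $X$ also has such a drawing. For a disk side, send two consecutive legs to one boundary. Glue the two annuli along their three-point boundaries, reflecting one if necessary. Then glue the two-point boundaries orientably.

**Step 5: if $Q$ is a pentagon and $K=X+Q$ is toroidal, then $K$ is colourable.** Consider a cut of $K$ of size $j\le4$. If it does not split $Q$, then it has a side with at most $j-2$ vertices, by (C) in $G$. The same conclusion is immediate if it does not split $X$.

If it splits both, it consists of two edges of $X$ and two of $Q$. The two parts of $X$ then have nine legs in total in $G$, so one has at most four. That part has at most two vertices and at most two neighbours in $Q$. Its side of the cut therefore has at most four vertices.

Thus $K$ is cyclically 4-edge-connected, and every 4-cut has a side with at most four vertices. If $K$ were uncolourable, it would belong to $\mathcal L$. But $|V(K)|\ge12$, and every member of $\mathcal L$ other than $P$ has a 4-cut with at least eight vertices on each side.

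**Step 6: no wide cut is a disk cut.** Let $N$ be the disk side and $M$ the other side. Replace $N$ by a pentagon drawn in the disk. Step 5 shows that $\operatorname{Col}(M)$ is nonempty, so it contains a cycle $C$. Then $N+Q_C$ is uncolourable. By Steps 4 and 5, $C$ is not a 5-cycle.

In the remaining cases $N+Q_C$ is near-planar, contrary to Lemma 7(2). For a triangle, delete the separate edge of the gadget. For a 4-cycle, number the legs cyclically around the disk so that the middle vertex of the path receives leg 5.

- The pairing $12|34$ is already planar.
- For $14|23$, delete leg 5.
- For $13|24$, delete leg 2.

**Step 7: the two colour sets of a wide cut are a 4-cycle and its complement.** The cut is annular. Call a triangle $T$ of $K_5$ *easy* if its vertex set is $R$ or contains $L$. For either side $X$, the graph $X+Q_T$ is planar in the first case. In the second, it becomes planar on deleting the third leg of $T$.

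So both colour sets meet every easy triangle. By Steps 4 and 5, both also meet every 5-cycle. Since they are disjoint, neither contains a 5-cycle.

Nor is either colour set a triangle. A triangle $abc$ is edge-disjoint from all three triangles containing the remaining pair $\{d,e\}$. One of these is easy, because either $\{d,e\}\subset R$ or $|L\cup\{d,e\}|\le3$.

One colour set has at most five edges. It is nonempty and has no vertex of degree one, so it is a cycle or $K_4$ minus an edge. The latter would force the other colour set to be a triangle. So it is a 4-cycle.

The complement of a 4-cycle in $K_5$ consists of two triangles sharing a vertex. The other colour set is not a single triangle, so it is the whole complement.

Call the side with the 4-cycle *thin*. It is the only side whose colour set is disjoint from some triangle.

**Step 8: there is no wide cut.** Choose a wide cut whose thin side $M$ is as small as possible. Label the legs so that $\operatorname{Col}(M)$ is the cycle $1\,4\,2\,5$. Then

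$$K=M+Q_{123}\qquad\text{and}\qquad K'=M+Q_{345}$$

are small and uncolourable. Neither triangle is easy, so $L$ contains exactly one of $4,5$ and exactly one of $1,2$. We may assume $L=\{1,4\}$.

In $K$, let $z$ be the new vertex, $e$ its leg 1, and $g$ the edge joining legs 4 and 5. In the embedding from Step 4, $\{e,g\}$ is a noose. Choose bags by Lemma 7(3).

Every bag except the bag $Z$ containing $z$ has three legs in $G$, and so is a single vertex. Both ends of $g$ lie outside $Z$. Hence $M'=V(K)\setminus Z\subseteq M$ has five legs in $G$ and at least nine vertices.

Attaching a triangle gadget to $M'$ gives the uncolourable graph $S$, so $M'$ is the thin side of a wide cut. By minimality $M'=M$, and thus $K\in\mathcal L$. Symmetrically, $K'\in\mathcal L$. In particular, $K'$ has girth 5.

Apply Lemma 6 to $\{e,g\}$ in $K$.

- Suppose $e,g$ are the two special chords of $H_2$. By (B2), the path formed by legs 1 and 2 at $z$ lies on a pentagon in the block containing $z$. This pentagon avoids $g$ and becomes a 4-cycle in $K'$.
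- Suppose $\{e,g\}$ is a gap. Then $g$ is inside no block of the ring, so Step 1 forces $z$ to lie in a block. By symmetry, $z=v_2$ and $g$ ends at $v_4$. The new vertex $z'$ of $K'$ is adjacent to $v_4$ and to one of $v_1,v_3$. So $K'$ contains the cycle $z'v_3v_4$ or the cycle $z'v_1v_5v_4$.

Both cases contradict the girth of $K'$. This proves Theorem 2. ∎

## 6. Deleting one or two edges

A reducibility proof of (Θ) must check that its reduced graphs are not exceptional. The same method handles the smallest reductions.

**Proposition 8.** *Suppose the smallest counterexample $G$ is theta-connected. Delete a matching $F$ of one or two edges and suppress the vertices of degree two. If the resulting graph is uncolourable, then $|F|=2$ and $n\le34$.*

*Proof.* By (C), $G-F$ is connected and bridgeless. Apply Lemma 7(1), and assign the suppressed vertices to bags so that $G-F$ contracts to $S\in\mathcal L$.

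If $t$ edges of $F$ leave a bag, then that bag has $3+t$ legs in $G$. For $t=0,1,2$ it therefore has at most $1,2,5$ vertices, respectively. Hence $n\le|V(S)|+2$ when $|F|=1$, and $n\le|V(S)|+8$ when $|F|=2$.

Suppose $S\ne P$. Every bead other than the rung has at least eight vertices on each side of its 4-cut. By theta-connectivity, two edges of $F$ must leave it. So $|F|=2$, and there are at most two such beads. Thus $S$ is $H_2$ or $V_1$, and $|V(S)|\le26$. This proves the bound when $|F|=2$.

If $|F|=1$, then $S=P$ and $n=12$. So $G$ arises by subdividing two disjoint edges of $P$ and joining the new vertices. Up to symmetry, $P$ has two kinds of pairs of disjoint edges. Both occur with one edge on the outer pentagon and one on the inner pentagon of the usual drawing. Hence $G$ has a 2-factor consisting of two hexagons and is colourable, a contradiction. ∎

For one-edge reductions this avoids the census of snarks used in [1, Section 8]. For two-edge reductions, the bound 34 lies within the range of that census [12]. The larger reductions, and the reducibility and unavoidability computations themselves, are still needed for (Θ).
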